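# The experimental cost of quantum non-Markovianity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multi-time quantum process is Markovian exactly when the Choi state of its process tensor is a product, and the distance from this product measures its memory. We ask how many runs of an *unknown* process are needed to apply this criterion, allowing arbitrary adaptive control and quantum memory. For $k$ steps on a $d$-level system, let $D=d^{2k+1}$. Up to logarithms, detecting non-Markovianity $\epsilon$ in the Choi state takes $D/\epsilon^2$ runs, while estimating it takes $D^2/\epsilon^2$, as many as tomography. Certifying that no control strategy can reveal memory lies strictly in between: it takes at least $D^{3/2}/(\sqrt d\,\epsilon^2)$ runs and at most $D^{5/3}/\epsilon^2$. When the one-step maps are completely depolarising, $D^{3/2}/\epsilon^2$ runs suffice, so the exponent $3/2$ is exact for this class at every fixed $d$.

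**Contents.** I. Measures of non-Markovianity and their tests. II. Limits on arbitrary experiments. III. Discussion and conclusions. Appendix.

---

A criterion for memory is useful to an experimenter only if it can be checked with a finite amount of data. Milz, Pollock and Modi [1], following Ref. [2], characterise quantum Markov processes by the product form of the process tensor, and measure non-Markovianity by a distance $\mathcal N$ from that form. For the relative entropy, they interpret $e^{-n\mathcal N}$ as a probability of surprise after $n$ runs. This suggests that about $1/\mathcal N$ runs reveal the memory.

That reading has two limitations. First, the measurement attaining this rate depends on the process, which must therefore be known in advance. Recent Stein lemmas for channels [3] likewise concern a specified target, and give asymptotic rates at fixed dimension. Second, the Choi state records the response to one particular probe. Zambon showed that Choi distances can increase under local processing [4], and advocated distances optimised over all control strategies [5].

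Much is known about the corresponding questions for states. Equality [6] and independence [7] can be tested with a number of copies linear in the dimension, whereas estimating spectra or trace distances is nearly as hard as tomography [8]. For channels, there are optimal tomography bounds [9], and lower bounds for testing the completely depolarising channel with incoherent [10] and coherent adaptive [11] strategies. A multi-time process adds a new feature: the best probe may need feedback, and it must respect the order of events. To our knowledge, the cost of testing the Markov condition against all such probes has not been determined.

The article has two main sections. In Section I, we define three tasks, state their costs, and construct the tests. In Section II, we prove lower bounds that hold for every experiment. Detection is the multi-time counterpart of the results just cited and serves as a baseline. The bounds for certification and the lower bound for estimation are the main contributions.

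## I. Measures of non-Markovianity and their tests

### A. Processes, strategies and experiments

A $k$-step process emits a system $B_0$, and then, for $j=1,\dots,k$, receives $A_j$ and emits $B_j$. All these systems have dimension $d\ge2$, and the environment is arbitrary. Feeding in halves of maximally entangled pairs turns one run into one copy of the unit-trace Choi state $\Upsilon$. We write

$$D=d^{2k+1},\qquad \ell=\lceil\log_2D\rceil .$$

The letters $c,C$ denote positive absolute constants, which may change from line to line. Unlabelled norms are operator norms.

Let $\Upsilon_0$ and $\Upsilon_j$ be the marginals on $B_0$ and $A_jB_j$. The process is Markovian iff it equals $\Upsilon_{\rm Mkv}=\Upsilon_0\otimes\dots\otimes\Upsilon_k$. One copy of $\Upsilon_{\rm Mkv}$ can be assembled from $k+1$ runs. With the trace distance, the measure of Ref. [1] is

$$\mathcal N=\tfrac12\|\Delta\|_1,\qquad \Delta=\Upsilon-\Upsilon_{\rm Mkv}.$$

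A *strategy* for one run uses ancillas $S_0=\mathbb C,S_1,\dots,S_k$ and contractions $V_j:S_{j-1}B_{j-1}\to S_jA_j$. Isometries describe all deterministic control, and other contractions describe postselection. Let $\tilde V_j:S_{j-1}B_{j-1}A_j\to S_j$ be $V_j$ with the index $A_j$ moved to the input side. The final state of $S_kB_k$ is $W\Upsilon W^\dagger$, where

$$w_0=1,\qquad w_j=\tilde V_j(w_{j-1}\otimes I),\qquad W=d^{k/2}\,w_k\otimes I_{B_k}.$$

Since $\tilde V_j\tilde V_j^\dagger=\operatorname{tr}_{A_j}V_jV_j^\dagger$, we have $\|\tilde V_j\|\le\sqrt d\,\|V_j\|$. Since $w_j$ has the same entries as $V_j(w_{j-1}\otimes I_{B_{j-1}})$, we have $\|w_j\|_2^2\le d^j$. Consequently,

$$\|W\|^2\le D/d,\qquad \|W\|_2^2\le D,\qquad \operatorname{tr}W\sigma W^\dagger\le1\ \text{ for every process }\sigma. \tag{1}$$

The *operational non-Markovianity* is the strategy distance [5]

$$\mathcal N_{\rm op}=\tfrac12\sup_W\|W\Delta W^\dagger\|_1\ \ge\ \mathcal N .$$

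It is the largest error that the Markov model makes in any probability that can be observed in one run.

Finally, an *experiment with $n$ runs* is any quantum circuit with access to $n$ independent realisations of the process. It may keep unlimited quantum memory, and interleave the steps of different runs in an order that depends on earlier outcomes.

### B. Three tasks

We consider the least number of runs that solves each of the following tasks, for every process, with probability at least $2/3$.

- **Detection:** distinguish a Markov process from one with $\mathcal N\ge\epsilon$.
- **Certification:** distinguish a Markov process from one with $\mathcal N_{\rm op}\ge\epsilon$.
- **Estimation:** determine $\mathcal N$ to within $\epsilon$.

**Theorem.** *There is an absolute constant $D_0$ such that, for all $d\ge2$ and $k\ge1$ with $D\ge D_0$, and all $0<\epsilon\le c$,*

$$\frac{cD}{\epsilon^2\ell}\le n_{\rm det}\le\frac{CD}{\epsilon^2}, \tag{2}$$

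$$\frac{cD^{3/2}}{\sqrt d\,\epsilon^2\ell^3}\le n_{\rm cert}\le\frac{C\ell^3D^{5/3}}{\epsilon^2}. \tag{3}$$

*Under the promise $\Upsilon_{\rm Mkv}=I/D$, the lower bound in Eq. (3) still holds, and*

$$n_{\rm cert}\le\frac{C\ell^6D^{3/2}}{\epsilon^2}. \tag{4}$$

*For $\epsilon\le c/\ell$,*

$$\frac{cD^2}{\epsilon^2\ell^5}\le n_{\rm est}\le\frac{CD^2}{\epsilon^2}. \tag{5}$$

The rest of this section proves the upper bounds.

### C. Tests on the Choi state

We use three standard tools.

**Hilbert–Schmidt test** [6]. With $O(\eta^{-2}\log(1/\beta))$ copies of two unknown states, one can distinguish equality from Hilbert–Schmidt distance at least $\eta$, with error probability $\beta$.

**Nets.** The unit ball of a real $\nu$-dimensional normed space has an $\eta$-net of at most $(1+2/\eta)^\nu$ points. On a $\frac12$-net, every linear functional attains at least half of its maximum.

**Quantum OR** (a variant of Ref. [12]). Given projectors $\Lambda_i$, let $\Lambda$ project onto the eigenvalues of $\sum_i\Lambda_i$ that are at least $1/100$. For any state $\sigma$,

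$$\operatorname{tr}\sigma\Lambda\le100\sum_i\operatorname{tr}\sigma\Lambda_i,\qquad \sqrt{\operatorname{tr}\sigma\Lambda}\ge\sqrt{\operatorname{tr}\sigma\Lambda_i}-\tfrac1{10}.$$

The second inequality follows from $\|\Lambda_i(I-\Lambda)\|\le1/10$. Thus, tests whose false-alarm probabilities sum to a small constant can be run on the same copies. If one of them fires with probability $0.99$, then $\Lambda$ fires with probability at least $0.8$.

Detection is independence testing, as in Ref. [7]. If $\mathcal N\ge\epsilon$, the triangle inequality gives an index $j=k-i+1$ for which $\Upsilon_{\le j}$ and $\Upsilon_{<j}\otimes\Upsilon_j$ are at trace distance at least $\epsilon/(2i^2)$. We apply the Hilbert–Schmidt test to each such pair, with error $1/(6i^2)$. The total cost is

$$C\epsilon^{-2}\sum_{i\ge1}Dd^{-2(i-1)}i^4\log(2i)=O(D/\epsilon^2).$$

For estimation, tomography determines $\Upsilon$ to trace distance $\epsilon/2$ with $O(D^2/\epsilon^2)$ copies [13]. Learning every marginal to accuracy $\epsilon/(2k+2)$ costs a further $O(k^3\log(2k)\,d^4/\epsilon^2)=O(D^2/\epsilon^2)$.

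### D. Strategies with a small ancilla

Equation (1) gives $2\mathcal N_{\rm op}\le D\|\Delta\|_2/\sqrt d$. The Hilbert–Schmidt test alone therefore certifies with about $D^2/(d\epsilon^2)$ copies, which is hardly better than tomography. To improve on this, we show that the part of a strategy with large singular values needs only a small ancilla. The argument adapts the truncation of matrix product states [14].

**Lemma 1.** *Let $1\le R\le D$ be an integer and $r=Rd$. There is a list $\mathcal W_R$ of at most $\exp(C\ell^2r^2)$ strategies, each with $R$-dimensional ancillas, with the following property. For every strategy $W$ there are $W'\in\mathcal W_R$ and an isometry $U$ such that*

$$\|W-UW'\|\le2k\sqrt{D/r}. \tag{6}$$

*Proof.* We may enlarge $S_k$ to have dimension at least $R$. Put $w_0'=1$ and $w_j'=P_j\tilde V_j(w_{j-1}'\otimes I)$. Here $P_j$ keeps the left singular vectors of $\tilde V_j(w'_{j-1}\otimes I)$ whose squared singular values exceed $d^j/R$. These squares sum to at most $d^j$, so $P_j$ has rank at most $R$. Moreover,

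$$\|w_j-w_j'\|\le\sqrt d\,\|w_{j-1}-w'_{j-1}\|+\sqrt{d^j/R},$$

which gives $\|w_k-w_k'\|\le k\sqrt{d^k/R}$.

The truncated strategy consists of $k$ contractions of size at most $r\times r$. Replace each by a point of an $R^{-1/2}$-net. This changes $w_k'$ by at most $k\sqrt{d^k/R}$ and leaves at most $(1+2\sqrt R)^{2kr^2}$ possibilities. Multiplying the errors by $d^{k/2}$ gives Eq. (6). ∎

### E. Certification

#### 1. Arbitrary processes

Choose $R=\lceil D^{1/3}/d\rceil$, so that $D^{1/3}\le r\le2D^{1/3}$. Equations (1) and (6), with Hölder's inequality, give

$$2\mathcal N_{\rm op}\le\max_{W'\in\mathcal W_R}\|W'\Delta W'^\dagger\|_1+\frac{4kD}{\sqrt r}\|\Delta\|_2 .$$

If $\mathcal N_{\rm op}\ge\epsilon$, one of these terms is at least $\epsilon$. The Hilbert–Schmidt test detects the second with $O(k^2D^{5/3}/\epsilon^2)$ copies.

For the first, consider the observables $Y=W'^\dagger OW'$, where $W'\in\mathcal W_R$ and $O$ ranges over a $\frac12$-net of the Hermitian $r\times r$ contractions. There are at most $\exp(C\ell^2r^2)$ of them, and one satisfies $\operatorname{tr}\Delta Y\ge\epsilon/2$. By Eq. (1), $\|Y\|\le D$, and $\operatorname{tr}\sigma Y^2\le D$ for every process $\sigma$.

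The test for $Y$ measures it on $n$ copies each of $\Upsilon$ and $\Upsilon_{\rm Mkv}$, and fires if the first sample mean exceeds the second by $\epsilon/4$. By Bernstein's inequality, this difference deviates from its expectation by $\epsilon/4$ with probability at most $2\exp(-cn\epsilon^2/D)$. The quantum OR therefore succeeds with $n=C\ell^2r^2D/\epsilon^2$. Each pair of copies costs $k+2$ runs, which proves the upper bound in Eq. (3).

#### 2. Depolarising one-step maps

Now suppose $\Upsilon_{\rm Mkv}=I/D$, and write $H=D\Upsilon-I\ge-I$. For a projector $\Pi$, define

$$\chi(\Pi)=\sum_x\min(|x|,x^2),$$

where $x$ runs over the eigenvalues of $\Pi H\Pi$.

**A chain of subspaces.** Let $r_\alpha=2^\alpha d$, and let $J$ be the first index with $r_J>\sqrt D$. Given $W$ and $0\le\alpha<J$, Lemma 1 supplies $W_\alpha\in\mathcal W_{2^\alpha}$. Let $\Pi_\alpha$ project onto the span of the ranges of $W_0^\dagger,\dots,W_\alpha^\dagger$. It has rank at most $2r_\alpha$ and belongs to a fixed list of size $\exp(C\ell^2r_\alpha^2)$. With $\Pi_{-1}=0$ and $\Pi_J=I$, Eqs. (1) and (6) give

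$$\|(\Pi_\alpha-\Pi_{\alpha-1})W^\dagger\|\le2k\sqrt{2D/r_\alpha},\qquad 0\le\alpha\le J.$$

In a basis adapted to this chain, take the Cholesky decomposition $I+H/2=G^\dagger G$, with $G$ upper triangular and positive on the diagonal. Then $G\Pi_\alpha$ is the Cholesky factor of the compression of $I+H/2$ to $\Pi_\alpha$. Applying $(g-1)^2\le g^2-1-2\ln g$ to its diagonal entries, we obtain

$$\|(G-I)\Pi_\alpha\|_2^2\le\sum_x\Big[\frac x2-\ln\Big(1+\frac x2\Big)\Big]\le\chi(\Pi_\alpha).$$

The first inequality is the Gaussian case of Talagrand's transport inequality [15].

By Eq. (1), both $W^\dagger$ and $GW^\dagger$ have Hilbert–Schmidt norm at most $\sqrt D$. Hence

$$\tfrac12\|W\Delta W^\dagger\|_1=\frac1D\|WG^\dagger GW^\dagger-WW^\dagger\|_1\le\frac{2}{\sqrt D}\|(G-I)W^\dagger\|_2\le4\sqrt2\,k\sum_{\alpha=0}^J\sqrt{\frac{\chi(\Pi_\alpha)}{r_\alpha}} .$$

Here $k\le\ell/2$ and $J+1\le\ell$. It follows that $\mathcal N_{\rm op}\ge\epsilon$ forces

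$$\chi(\Pi_\alpha)\ge v_\alpha:=\frac{\epsilon^2r_\alpha}{9\ell^4}$$

for some $\alpha$ and some projector on the list.

**The tests.** If $\alpha=J$, then $D^2\|\Delta\|_2^2\ge v_J$. The Hilbert–Schmidt test detects this with $O(\ell^4D^{3/2}/\epsilon^2)$ copies.

For $\alpha<J$ and each listed $\Pi$, let $\mathcal B$ be the convex body of Hermitian $O=\Pi O\Pi$ with $\|O\|\le1$ and $\|O\|_2^2\le v_\alpha$. For every $O$ in a $\frac12$-net of $\mathcal B$, use the test that fires when the sample mean of $O$ exceeds $(\operatorname{tr}O+v_\alpha/4)/D$. If $\Upsilon=I/D$, Bernstein's inequality bounds each false-alarm probability by $\exp(-cnv_\alpha/D)$. There are $\exp(C\ell^2r_\alpha^2)$ tests at level $\alpha$, and $r_\alpha\le\sqrt D$. The sum of all false-alarm probabilities is thus small for $n=C\ell^6D^{3/2}/\epsilon^2$.

Conversely, suppose $\chi(\Pi)\ge v_\alpha$. Clip the eigenvalues of $\Pi H\Pi$ to $[-1,1]$ and multiply by $\sqrt{v_\alpha/\chi(\Pi)}$. This gives an element of $\mathcal B$, and shows that $\zeta:=\max_{\mathcal B}\operatorname{tr}OH\ge v_\alpha$. Some net point has $\operatorname{tr}OH\ge\zeta/2$. Since $O^2\in\mathcal B$, its variance in $\Upsilon$ is at most $2\zeta/D$. By Chebyshev's inequality, its test fails to fire with probability at most $32D/(nv_\alpha)\le0.01$. The quantum OR now proves Eq. (4).

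## II. Limits on arbitrary experiments

An adaptive experiment could use the outcomes of earlier runs to steer later ones towards the memory. Lower bounds for copies of a state do not exclude this. We deal with it by reducing all three tasks to a problem about a single unknown measurement.

### A. Hiding a measurement in a process

Let $h=\lfloor d/2\rfloor$, and single out a subspace $\mathbb C^2\otimes\mathbb C^h$ in each of $B_0$ and $B_k$. Let $X$ comprise these two factors $\mathbb C^h$ and all the other legs. Its dimension $N=h^2d^{2k-1}$ is at least $D/9$. For a Hermitian contraction $K$ on $X$, define

$$\Upsilon_K=\frac1D\,(I+\sigma_z\otimes\sigma_z\otimes K),$$

where the second term is extended by zero.

This is a valid process. The environment emits a random sign $w$ on the first qubit. It stores every input, and emits half of a maximally entangled pair on every output factor of $X$. In the last step it holds a copy of $X$, on which it measures $\{(I\pm K^{\rm T})/2\}$. Given the outcome $z$, it emits $wz$ on the last qubit. For odd $d$, each of $B_0$ and $B_k$ is instead prepared in its leftover basis state with probability $1/d$, and the measurement is then replaced by a fair coin.

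Every one-step marginal traces out one of the two qubits. Therefore

$$\Upsilon_{\rm Mkv}=I/D,\qquad \mathcal N(\Upsilon_K)=2\|K\|_1/D. \tag{7}$$

The construction also shows that any experiment with $n$ runs can be simulated by a protocol making $n$ *queries*. In query $i$, the protocol hands over a register $X_i\cong\mathbb C^N$ and receives the outcome $z_i=\pm1$.

Imagine that the registers are kept and the answers $z$ are prescribed. Let $\omega_z$ be the transposed state of $X_1\cdots X_n$, and let $0\le\tau_z\le\omega_z$ be the part on which the protocol accepts. The measurements commute with all later operations of the protocol, so its acceptance probability is the polynomial

$$f(K)=\mathbb E_z\operatorname{tr}\Big[\tau_z\bigotimes_{i=1}^n(I+z_iK)\Big], \tag{8}$$

with $z$ uniform. By causality, the marginal of $\omega_z$ on $X_1\cdots X_l$ depends only on $z_1,\dots,z_{l-1}$.

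### B. Derivatives of the acceptance probability

We regard the $t$-th derivative $f^{(t)}(K)$ as a linear functional on operators on $(\mathbb C^N)^{\otimes t}$. It is invariant under permutations of the $t$ slots.

**Lemma 2.** *For every protocol, every Hermitian $K$ with $\|K\|\le\frac12$, and every operator $M$,*

$$|f^{(t)}(K)[M]|\le(32\,nt\ell)^{t/2}\|M\| .$$

This is an analogue, for protocols with quantum memory, of Fourier growth bounds for decision trees. Such bounds, the shift of base point used below, and their combination with integration by parts appear in Ref. [16]. Our induction follows those for matrix hypercontractivity and martingale convexity [17]. Related tools have been used for protocols with restricted memory [18].

*Proof.* Put $q=4\ln N$. For a state $\sigma$, let $\|Y\|_\sigma=\|\sigma^{1/2q}Y\sigma^{1/2q}\|_q$. We need four properties.

(a) $\|\sigma^{1/2}Y\sigma^{1/2}\|_1\le\|Y\|_\sigma\le\|Y\|$. This is Hölder's inequality.

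(b) If $\sigma\le\kappa\sigma'$, then $\|Y\|_\sigma\le\kappa^{1/q}\|Y\|_{\sigma'}$. Indeed, operator monotonicity of $x^{1/q}$ gives $\sigma^{1/2q}=\Gamma\sigma'^{1/2q}$ with $\|\Gamma\|\le\kappa^{1/2q}$.

(c) $\|Y\otimes I\|_{\sigma_{12}}\le\|Y\|_{\sigma_1}$. For $q=\infty$ this is trivial. For $q=1$, the Petz channel sends $\sigma_1^{1/2}Y\sigma_1^{1/2}$ to $\sigma_{12}^{1/2}(Y\otimes I)\sigma_{12}^{1/2}$ and contracts the trace norm. The Riesz–Thorin theorem for these norms [19] gives the general case, and singular states follow by continuity.

(d) $\big(\frac12\|Y+Y'\|_\sigma^q+\frac12\|Y-Y'\|_\sigma^q\big)^{2/q}\le\|Y\|_\sigma^2+(q-1)\|Y'\|_\sigma^2$. This is the Ball–Carlen–Lieb inequality for $q\ge2$ [20].

Let $\omega=\mathbb E_z|z\rangle\langle z|\otimes\omega_z$. Write $\omega_l$ for its marginal on $z_{\le l}X_{\le l}$, and $\omega_l^-$ for its marginal on $z_{<l}X_{\le l}$. With $\pi=I/N$,

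$$\omega_l=\omega_l^-\otimes I/2,\qquad \omega_l^-\le N^2\,\omega_{l-1}\otimes\pi . \tag{9}$$

The equality is causality. The inequality follows by averaging over the $N^2$ Weyl unitaries on $X_l$.

Introduce spare registers $F_1,\dots,F_t\cong\mathbb C^N$, and define

$$Q_{j,l}=\sum_{i_1<\dots<i_j\le l}z_{i_1}\cdots z_{i_j}\,M_{X_{i_1}\dots X_{i_j}F_{j+1}\dots F_t},\qquad u_{j,l}=\|Q_{j,l}\|^2_{\omega_l\otimes\pi^{\otimes(t-j)}} .$$

Then $Q_{j,l}=Q_{j,l-1}+z_lQ'$, where $Q'$ is $Q_{j-1,l-1}$ with $F_j$ replaced by $X_l$. Apply (d) to the sign $z_l$. Bound the first resulting term by (c), and the second by (b) and Eq. (9). This gives

$$u_{j,l}\le u_{j,l-1}+(q-1)N^{4/q}\,u_{j-1,l-1}.$$

We have $u_{0,l}\le\|M\|^2$, and $u_{j,0}=0$ for $j\ge1$. Since $N^{4/q}=e$, it follows that

$$u_{t,n}\le\binom nt(4e\ln N)^t\|M\|^2 .$$

We may symmetrise $M$ over its slots without increasing its norm. Equation (8) then reads $f^{(t)}(0)[M]=t!\operatorname{tr}\tau Q_{t,n}$, where $\tau=\mathbb E_z|z\rangle\langle z|\otimes\tau_z\le\omega$. By (a),

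$$|f^{(t)}(0)[M]|\le t!\sqrt{u_{t,n}}\le(4e\,nt\ln N)^{t/2}\|M\| .$$

Finally, a query to $K+K'/2$ is an equal mixture of a query to $2K$ and a query to $K'$. For fixed $K$, the function $K'\mapsto f(K+K'/2)$ is thus the acceptance probability of another $n$-query protocol. Applying the last bound to it costs a factor $2^t$, and $16e\ln2<32$. ∎

### C. Random spikes, one at a time

Factorise $\mathbb C^N=\mathbb C^m\otimes\mathbb C^b$. Our hard instances are sums of *spikes* $\delta\,yy^\dagger\otimes Z$, where $y$ is a uniformly random unit vector and $Z$ is a Hermitian contraction. Throughout, we assume

$$\delta\le\tfrac1{128},\qquad m\ge4\ell,\qquad \lambda:=8\delta\sqrt{n\ell^3}\le m/4 . \tag{10}$$

Set $L=2\ell$ and $T=2\ell^2$. We first show that, on average over $y$, a spike acts only through its low moments.

**Lemma 3.** *If $K_0$ is Hermitian and $\|K_0\|\le\frac14$, then*

$$\Big|\mathbb E_yf(K_0+\delta yy^\dagger\otimes Z)-\sum_{t<L}\frac{\delta^t}{t!}f^{(t)}(K_0)\big[\mathbb E(yy^\dagger)^{\otimes t}\otimes Z^{\otimes t}\big]\Big|\le\frac2{D^2}.$$

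*Proof.* Let $g(Y)=f(K_0+\delta Y\otimes Z)$. By Lemma 2, $|g^{(t)}(Y)[M]|\le\lambda^t\|M\|$ for $t\le T$ and $0\le Y\le I$.

For $\nu\ge m$, let $\mathbb E_\nu$ denote the average in which $y$ consists of the first $m$ coordinates of a uniform unit vector in $\mathbb C^\nu$. Its moments are $\mathbb E_\nu\,y^\alpha\bar y^{\alpha'}=\delta_{\alpha\alpha'}\,\alpha!/(\nu)_{|\alpha|}$, where $(\nu)_t$ is the rising factorial. Checking on monomials, every polynomial $\phi(y,\bar y)$ obeys

$$\mathbb E_\nu[y_a\phi]=\frac1\nu\,\mathbb E_{\nu+1}[\partial\phi/\partial\bar y_a]. \tag{11}$$

Let $\beta(t,j)$ be the supremum of

$$\Big|\mathbb E_\nu\,g^{(t)}(u\,yy^\dagger)\big[\mathsf P\,\big((yy^\dagger)^{\otimes j}\otimes I^{\otimes(t-j)}\big)\big]\Big|$$

over $\nu\ge m$, $u\in[0,1]$ and permutation operators $\mathsf P$. Then $\beta(t,j)\le\lambda^t$ for $t\le T$.

For $j\ge1$, write the first factor as $\sum_ay_a|a\rangle\langle y|$ and apply Eq. (11). The derivative can act in three ways:

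- On the bra in the first slot, it turns that factor into $I$.
- On the bra in one of the other $j-1$ factors, it removes a factor and inserts a swap.
- On the argument of $g^{(t)}$, it raises $t$ by one, multiplies by $u$, and inserts a swap with the new slot.

The last two cases use $\sum_a|a\rangle\langle y|\otimes|y\rangle\langle a|=\mathrm{SWAP}\,(yy^\dagger\otimes I)$. Thus

$$\beta(t,j)\le\frac1m\big[j\,\beta(t,j-1)+\beta(t+1,j)\big].$$

For $j\le L$ and $j\le t\le T$, this implies

$$\beta(t,j)\le\lambda^t\big[j!\,(2/m)^j+2^{t-T}\big].$$

Indeed, the claim holds for $j=0$ and for $t=T$. In the inductive step, the two terms acquire factors $\frac12+\lambda/m$ and $j/m+2\lambda/m$, both at most one by Eq. (10).

Now expand $u\mapsto\mathbb E_m\,g(u\,yy^\dagger)$ about zero. The Taylor remainder at $u=1$ is at most

$$\beta(L,L)/L!\le(2\lambda/m)^L+\lambda^L2^{L-T}\le2\cdot2^{-L}\le2D^{-2},$$

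where we used $2^{-T}\le D^{-L}$ and $\lambda\le D/4$. ∎

For $R\le m$, take independent copies $y_\mu$ of $y$ and $Z_\mu$ of a random contraction $Z$, and put

$$K=\delta\sum_{\mu=1}^Ry_\mu y_\mu^\dagger\otimes Z_\mu . \tag{12}$$

Define $K'$ in the same way from $Z'$. By Lemma 5 in the Appendix, $\|\sum_\mu y_\mu y_\mu^\dagger\|\le32$ except with probability $e^{-2m}$. On this event, every partial sum in Eq. (12) has norm at most $32\delta\le\frac14$. Let $\bar f$ equal $f$ on contractions and zero elsewhere.

**Lemma 4.** *If $\mathbb EZ=\mathbb EZ'$ and $\|\mathbb EZ^{\otimes t}-\mathbb EZ'^{\otimes t}\|\le\gamma t$ for $2\le t<L$, then*

$$|\mathbb E\bar f(K)-\mathbb E\bar f(K')|\le\frac{256\,\gamma R\,\delta^2n\ell}{m^2}+\frac5D .$$

*Proof.* Replace $Z_\mu$ by $Z_\mu'$ one index at a time. Condition on the sum $K_0$ of the other spikes, which has norm at most $\frac14$ except with probability $e^{-2m}$. Apply Lemma 3 to both versions of the remaining spike. The terms $t=0,1$ cancel.

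Put $x=32\delta^2n\ell/m^2$, so that $Tx\le1/16$. Since $\|\mathbb E(yy^\dagger)^{\otimes t}\|\le t!/m^t$, Lemma 2 bounds the other terms by

$$\sum_{2\le t<L}\gamma t\,(tx)^{t/2}\le\gamma x\sum_{t\ge2}t^24^{2-t}\le8\gamma x .$$

Each replacement therefore costs at most $8\gamma x+4D^{-2}+e^{-2m}$. Summing over the $R\le D$ replacements proves the claim. ∎

### D. Hard processes

Below, "with high probability" means with probability tending to one as $D\to\infty$, uniformly in $d$ and $k$. An experiment solving one of the tasks must then give a difference of at least $\frac14$ in Lemma 4, once $D\ge D_0$.

For the two testing tasks we take $Z'=0$, which is a Markov process. For $Z$ we use the ensemble of Lemma 6. It is symmetric under $Z\mapsto-Z$, has $\mathbb E\operatorname{tr}Z^2=b/2$, and allows $\gamma=1/b$. In

$$\delta^{-2}\operatorname{tr}K^2=\sum_\mu\operatorname{tr}Z_\mu^2+2\sum_{\mu<\mu'}|\langle y_\mu|y_{\mu'}\rangle|^2\operatorname{tr}Z_\mu Z_{\mu'},$$

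all summands are uncorrelated, by the sign symmetry. The mean is $Rb/2$. The variance is at most $(R+4)b^2$, because $\mathbb E|\langle y|y'\rangle|^4\le2/m^2$. Thus, except with probability $80/R$,

$$\operatorname{tr}K^2\ge\delta^2Rb/4 . \tag{13}$$

#### 1. Detection

Take $b=1$ and $m=R=N$. With high probability, $\|K\|_1\ge\operatorname{tr}K^2/\|K\|\ge\delta N/128$. By Eq. (7), $\mathcal N\ge\delta/576$, so we set $\delta=576\epsilon$.

If $n\le cD/(\epsilon^2\ell)$, then Eq. (10) holds for large $D$, and the bound in Lemma 4 is less than $\frac14$. This proves Eq. (2).

#### 2. Certification

Here the memory must be hard to find, yet accessible to a causal strategy. We achieve this by letting the spikes correlate the first half of the process with the *inputs* of the second half.

Let $s=\lfloor k/2\rfloor$ and split $X=P\otimes A'\otimes B'$. The factor $P$ contains the legs of $X$ up to $B_s$, while $A'$ contains the later inputs and $B'$ the later outputs. Their dimensions are

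$$p=hd^{2s},\qquad a=d^{k-s},\qquad b=hd^{k-s-1}.$$

We take $\mathbb C^m=P\otimes A'$ and $R=hd^s$. Then $aR\ge p$ and $R\ge D^{1/4}/3$. By Lemma 5, with high probability,

$$\operatorname{tr}_{A'}\sum_\mu y_\mu y_\mu^\dagger\le I/\kappa^2,\qquad \kappa^2=\frac p{32R}.$$

Consider the following strategy. For the first $s$ steps, feed in halves of maximally entangled pairs and keep everything. The experimenter then holds $P$ and the first qubit. Apply

$$V=\kappa\sum_{\mu,i}|\mu\rangle\otimes|i\rangle_{A'}\,\langle y_\mu|(I_P\otimes|i\rangle).$$

This is a contraction, since $V^\dagger V=\kappa^2\operatorname{tr}_{A'}\sum_\mu y_\mu y_\mu^\dagger$. Feed the factors of $A'$ into the remaining steps and store the outputs. On the support of $\Upsilon_K-I/D$, this strategy is

$$W=\kappa\sqrt a\sum_\mu|\mu\rangle\langle y_\mu|\otimes I .$$

Finally, measure the contraction $O=\sigma_z\otimes\sigma_z\otimes\sum_\mu|\mu\rangle\langle\mu|\otimes Z_\mu$. As $W^\dagger OW=(a\kappa^2/\delta)\,\sigma_z\otimes\sigma_z\otimes K$, Eq. (13) gives

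$$2\mathcal N_{\rm op}\ge\frac{4a\kappa^2\operatorname{tr}K^2}{\delta D}\ge\frac{\delta N}{32D}\ge\frac\delta{288}.$$

So again we set $\delta=576\epsilon$. The dimensions satisfy

$$m^2\ge\frac{bm^2}R=h^2d^{3k-1}\ge\frac{D^{3/2}}{9\sqrt d}.$$

If $n\le cD^{3/2}/(\sqrt d\,\epsilon^2\ell^3)$, then Eq. (10) holds for large $D$, and the bound in Lemma 4 is less than $\frac14$. This proves the lower bound in Eq. (3). By Eq. (7), all the processes involved satisfy the promise.

#### 3. Estimation

We use moment matching, as in classical functional estimation [21] and its extensions to quantum states [8]. Take $b=1$, $m=R=N$, $\theta=2^{-10}$ and $x_0=\theta/L$. Let $Z=\xi$ and $Z'=\xi'$ be the variables of Lemma 7, so that $\gamma=0$. By Lemma 4, no experiment distinguishes the two ensembles when $n\le N^2/(2^{10}\delta^2\ell^3)$.

Their non-Markovianities nevertheless differ. By Chebyshev's inequality, with high probability,

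$$\|K'\|_1\le\delta\sum_\mu|\xi_\mu'|\le2\theta\delta Nx_0=\delta Nx_0/512 .$$

For $K$, use the witness $O=\sum_\mu\operatorname{sgn}(\xi_\mu)\,y_\mu y_\mu^\dagger$, whose norm is at most $32$ with high probability. As in the derivation of Eq. (13), $\operatorname{tr}KO/\delta$ has mean at least $Nx_0/2$ and variance at most $N+4$. Hence, with high probability,

$$\|K\|_1\ge\delta Nx_0/128 .$$

By Eq. (7), the values of $\mathcal N$ lie in two intervals separated by at least $\delta x_0/768$. Choose $\delta=2000\epsilon/x_0$, which is allowed for $\epsilon\le c/\ell$. An estimate within $\epsilon$ would then distinguish the ensembles. This proves Eq. (5) and completes the proof of the Theorem. ∎

### E. The cost of non-Markovianity – a summary

The table lists the number of runs for qubits, omitting the factor $\epsilon^{-2}$ and polynomials in $k$.

| Task | Necessary | Sufficient |
|---|---|---|
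| Detection | $4^k$ | $4^k$ |
| Certification, depolarising one-step maps | $8^k$ | $8^k$ |
| Certification, arbitrary processes | $8^k$ | $2^{10k/3}\approx10.1^k$ |
| Estimation | $16^k$ | $16^k$ |

The Theorem also holds if both measures are defined by the distance to the *nearest* Markov process. The tests apply unchanged, and tomography still provides the estimate. For the lower bounds, let $\sigma$ be any Markov process, and let $\mathcal R$ replace $B_0$ by the maximally mixed state. Then $\mathcal R\Upsilon_K=I/D$. In either distance, $\mathcal R$ is contractive, and $\sigma$ is no further from $\mathcal R\sigma$ than from $\Upsilon_K$. The triangle inequality shows that our distances shrink by at most a factor of three. This only changes the constants, and the factor of four in Section II D 3 leaves a gap.

## III. Discussion and conclusions

We have turned the quantum Markov condition into quantitative statements about experiments on unknown processes. By Pinsker's inequality, Eq. (2) also applies to the relative entropy measure of Ref. [1]. Distinguishing a small value $\nu$ of that measure from zero requires $\Omega(D/(\nu\ell))$ runs. The figure $1/\nu$ suggested by the probability of surprise therefore misses a factor exponential in the number of steps, unless the process is already known.

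The three tasks are exponentially separated in $k$. A Choi state that passes an independence test can still hide memory that feedback would reveal, and excluding such memory costs more. Excluding it is nevertheless exponentially cheaper than estimating $\mathcal N$, and hence cheaper than reconstructing the process. All our tests use only copies of the Choi state. Wherever the bounds match, adaptive control therefore brings at most a logarithmic advantage.

Several questions remain open. Without the promise on the one-step maps, we have not determined the exponent for certification: it lies between $3/2$ and $5/3$. With the promise, a factor $\sqrt d$ remains, besides logarithms. Our estimation bound concerns the trace distance at accuracy $O(1/\ell)$, and none of the constants has been optimised. Finally, the tests use collective measurements and are not claimed to be computationally efficient. It would be useful to know their cost when no quantum information can be kept between runs.

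## APPENDIX

### A. Random vectors and matched moments

**Lemma 5.** *Let $y_1,\dots,y_R$ be independent uniform unit vectors in $\mathbb C^p\otimes\mathbb C^a$, with $aR\ge p$. Except with probability $e^{-2aR}$,*

$$\Big\|\operatorname{tr}_{\mathbb C^a}\sum_\mu y_\mu y_\mu^\dagger\Big\|\le32R/p .$$

*In particular, for at most $m$ such vectors in $\mathbb C^m$, we have $\|\sum_\mu y_\mu y_\mu^\dagger\|\le32$ except with probability $e^{-2m}$.*

*Proof.* Put $m=pa$ and fix a unit vector $x\in\mathbb C^p$. The variable $\zeta_\mu=\|(\langle x|\otimes I)y_\mu\|^2$ has moments $(a)_t/(m)_t$, so $\mathbb Ee^{m\zeta_\mu/2}\le2^a$. Hence $\sum_\mu\zeta_\mu>16R/p$ with probability at most $(2e^{-8})^{aR}$.

A $\frac14$-net of the unit sphere has at most $81^p\le81^{aR}$ points, and the norm is at most twice the largest value of the quadratic form on the net. The first claim follows from $162e^{-8}<e^{-2}$. For the second, take $a=1$ and $p=R=m$, adding vectors if necessary. ∎

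**Lemma 6.** *Let $U=\sum_{j\in\mathbb Z_b}e^{i\phi_j}|j+u\rangle\langle j|$, with independent uniform phases $\phi_j$ and shift $u$. Then $Z=(U+U^\dagger)/2$ is a Hermitian contraction, distributed as $-Z$, with $\mathbb E\operatorname{tr}Z^2=b/2$ and $\|\mathbb EZ^{\otimes t}\|\le t/b$.*

*Proof.* The law of $U$ is invariant under a global phase, which gives the symmetry and the trace. The operator $Z^{\otimes t}$ is an average of tensor products of $U$ and $U^\dagger$. Apply one such product to a basis vector. The phase average vanishes unless the phase from the first factor is cancelled by another factor, which allows at most $t-1$ values of $u$. Every column of the averaged product thus has absolute sum at most $t/b$. The same holds for its adjoint, and the Schur test gives the bound. ∎

**Lemma 7.** *Let $L\ge2$ be even, $0<\theta\le\frac12$ and $x_0=\theta/L$. There are symmetric random variables $\xi,\xi'\in[-1,1]$, with equal moments of all orders below $L$, such that $\mathbb E|\xi|\ge x_0/2$ and $\mathbb E|\xi'|\le\theta x_0$.*

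*Proof.* Let $P$ be a real polynomial of degree at most $L/2$, bounded by one on $[L^{-2},1]$. The extremal property of Chebyshev polynomials gives

$$|P(x_0^2)|\le\cosh\big(L\operatorname{artanh}(1/L)\big)\le2 .$$

By the Hahn–Banach theorem, there is a signed measure $\nu$ on $[1/L,1]$, of total variation at most $2$, with $\int P(x^2)\,d\nu=P(x_0^2)$ for all polynomials of this degree. The measure $d\eta=(x_0/x)^2d\nu$ then satisfies

$$\int x^{2j}d\eta=x_0^{2j}\quad(1\le j\le L/2),\qquad \int d|\eta|\le2\theta^2,\qquad \int x\,d|\eta|\le2\theta x_0 .$$

Write $\eta=\eta_+-\eta_-$. Give $|\xi|$ the measure $\frac12\eta_-$ together with an atom of weight $\frac12$ at $x_0$, and give $|\xi'|$ the measure $\frac12\eta_+$. Put the remaining probability at zero and attach independent uniform signs. ∎
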